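\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}[section]
\newtheorem{assumpt}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
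\newcommand{\bz}{\mathbf{z}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Lm}{L_{\mathrm{mlp}}}
\newcommand{\Nm}{N_{\mathrm{mlp}}}
\newcommand{\Np}{N_{\mathrm{par}}}
\newcommand{\stack}{\operatorname{stack}}
\newcommand{\softmax}{\operatorname{softmax}}

\title{A Short Proof of the Risk Bound for\\ Transformer-Based Next-Token Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong, Dexheimer and Schmidt-Hieber bounded the excess risk of transformers in a language model with a universal factor and a latent, document-specific factor. We give a short proof of their bound. The universal factor is removed inside the attention scores, so that one head computes a self-normalized $r$-gram average over a clustered vocabulary. The error of this average follows from the second moments of two martingales. The proof needs fewer assumptions and gives an approximation error without logarithmic factors. Our stochastic term is the product of the number of parameters and a depth factor, as in the original entropy bound. The original theorem prints a sum in its place, which we show to be false for very deep networks.
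\end{abstract}

\section{Introduction}

A language model has two sources of information. The training corpus reveals what all documents have in common, and the beginning of a document reveals what is particular to it. Kong, Dexheimer and Schmidt-Hieber \cite{KDS} formalized this in the nonparametric two-factor (N2F) language model, an extension of the log-bilinear model \cite{MH}. Next-token probabilities are a product of two factors. One is governed by a universal function $\bg_0$, and the other by a context function $\bh$ that is drawn anew for each document. Their main theorem bounds the excess risk of a transformer fitted by minimizing the cross-entropy.

The difficult part is to exhibit one transformer that recovers $\bh$ from its input. In \cite{KDS}, the embedded tokens are multiplied by weights $\omega_t$ that cancel the universal factor, and the products are averaged with a Gaussian kernel. The target of this average contains a scalar factor that need not be smooth, so only the direction of the average can be used. Its analysis rests on ergodicity, a coupling, a spectral variance bound and a separate lower bound for its length. The network has to approximate the exponential function and the inverse square root, and to mask both ends of the document.

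In this work, we keep the weights $\omega_t$ but change the estimator. Three observations then shorten the proof.
\begin{enumerate}
\item If $\log\omega_t$ is added to the attention score, the softmax divides by the sum of the weights and the scalar factor cancels. The result estimates a \emph{known} multiple of $\bh$. The decoder can undo this multiple, so nothing has to be normalized.
\item The encoder may assign any vector to a token, in particular the center of a cluster containing it. Attention can then match cluster histories exactly, and the kernel estimator becomes an average over one cell of a partition.
\item Given the past, every token has probability of order $1/W$, where $W$ is the vocabulary size. This fact and the orthogonality of martingale differences replace all Markov chain theory.
\end{enumerate}
Beyond textbook inequalities, we quote one result: the approximation of H\"older functions by ReLU networks with bounded weights \cite{KK}. It is also used in \cite{KDS} and involves neither attention nor the context function. No lemma of \cite{KDS} is assumed.

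Our Theorem~\ref{thm.main} contains the main theorem of \cite{KDS}, with one correction. The stochastic term is printed there with a sum where the proof yields a product. The two forms agree up to logarithmic factors for networks of polylogarithmic depth and polynomially bounded weights. In general the sum is false, as we show by an example.

Sections~\ref{sec.model} and~\ref{sec.class} recall the model and the transformer class. Section~\ref{sec.risk} states the risk bound and splits it into a stochastic error and an approximation error. The latter is bounded in Section~\ref{sec.approx}, and Section~\ref{sec.related} discusses related work. Appendix~\ref{app.stoch} has the two standard arguments for the stochastic error. Appendix~\ref{app.example} has the example, which is not needed for the proof.

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, $x\vee y=\max(x,y)$, $x\wedge y=\min(x,y)$ and $x_+=x\vee0$. The Euclidean norm is $\|\cdot\|$, the largest absolute entry of a vector or matrix is $\|\cdot\|_\infty$, and $\stack$ concatenates vectors. For $\beta=q+s$ with an integer $q\geq0$ and $s\in(0,1]$, the norm $\|\cdot\|_{\mC^\beta}$ adds the supremum norms of the partial derivatives up to order $q$ and the $s$-H\"older seminorms of those of order $q$. For vector-valued functions we take the maximum over the components. Constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $m_1,m_2,r_1,r_2,\delta_1,\delta_2,\beta_1,\beta_2$ and the H\"older norms in Assumption~\ref{ass.smooth}. The symbol $\tilde O$ also hides logarithmic factors.

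\section{Statistical model for next-token prediction}\label{sec.model}

Tokens are elements of $[W]$. For integers $m_1,r_1,r_2\geq1$ and $m_2\geq2$ and for $\delta_1,\delta_2>0$, the N2F model consists of two embeddings
\[
\bphi_1:[W]\to[-1,1]^{m_1},\qquad \bphi_2:[W]\to\mathbb{S}^{m_2-1},
\]
a function $\bg_0:[-1,1]^{m_1r_1}\to[-\delta_1,\delta_1]^{m_1}$, and a distribution on a class $\mathcal H$ of functions $\bh:[-1,1]^{m_2r_2}\to\delta_2\mathbb{S}^{m_2-1}$. A document $X_1,\ldots,X_{T+1}$ is produced by drawing $\bh$ and then sampling from
\begin{equation}\label{eq.model}
\P(X_t=w\mid\mF_{t-1})\propto\exp\big(\bg_t^\top\bphi_1(w)+\bh_t^\top\bphi_2(w)\big),\qquad w\in[W].
\end{equation}
Here $\mF_t=\sigma(\bh,X_1,\ldots,X_t)$ and, for $t\geq1$,
\[
\bg_t\coloneqq\bg_0\big(\bphi_1(X_{t-r_1}),\ldots,\bphi_1(X_{t-1})\big),\qquad
\bh_t\coloneqq\bh\big(\bphi_2(X_{t-r_2}),\ldots,\bphi_2(X_{t-1})\big),
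\]
with embeddings at nonpositive times set to zero. Put $r\coloneqq r_1\vee r_2$ and $\Delta\coloneqq\delta_1m_1+\delta_2$. The exponent in \eqref{eq.model} lies in $[-\Delta,\Delta]$, so
\begin{equation}\label{eq.flat}
e^{-2\Delta}/W\leq\P(X_t=w\mid\mF_{t-1})\leq e^{2\Delta}/W .
\end{equation}

The true logits of the last token form the random vector $\bbf_0\coloneqq(\bg_{T+1}^\top\bphi_1(w)+\bh_{T+1}^\top\bphi_2(w))_{w\in[W]}$. A predictor is a map $\bbf:[W]^T\to\R^W$, and we also write $\bbf$ for $\bbf(X_1,\ldots,X_T)$. With $\softmax(\bx)_w=e^{x_w}/\sum_{w'}e^{x_{w'}}$, its excess loss and excess risk are
\[
\ell_{\bbf}\coloneqq\log\frac{\softmax(\bbf_0)_{X_{T+1}}}{\softmax(\bbf)_{X_{T+1}}},\qquad \mR(\bbf)\coloneqq\E[\ell_{\bbf}].
\]
We observe $n$ independent documents, but not their context functions.

\section{The transformer class}\label{sec.class}

The architecture is that of \cite{KDS}. It acts on $T$ columns $\bx_1,\ldots,\bx_T\in\R^N$, where $N=4A$ for an integer $A$.

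\begin{defi}[Transformer block]
An attention layer with $H$ heads and matrices $U_j,V_j\in\R^{N\times N}$ replaces $\bx_t$ by
\[
\bx_t+\sum_{j=1}^H\sum_{s=1}^T\frac{\exp(\bx_s^\top U_j\bx_t)}{\sum_{i=1}^T\exp(\bx_i^\top U_j\bx_t)}\,V_j\bx_s .
\]
We call $\bx_s^\top U_j\bx_t$ the scores and $V_j\bx_s$ the values of head $j$. A block is an attention layer followed by a multilayer perceptron (MLP) $\R^N\to\R^N$ that is applied to every column. The MLP has $\Lm$ hidden ReLU layers of width $\Nm$ and an affine output layer.
\end{defi}

\begin{defi}[Transformer class]
The $t$-th input column is the $X_t$-th column of an encoder $E\in\R^{N\times W}$ plus $\stack(\bm 0_{N/2},\bq_t)$, with the positional encoding
\[
\bq_t\coloneqq\big(\sin(t/T^{a/A}),\,\cos(t/T^{a/A})\big)_{a\in[A]}\in\R^{N/2}.
\]
A transformer applies $L$ blocks, multiplies the $T$-th column by a decoder $D\in\R^{W\times N}$, and clips each entry to $[-M,M]$. The class $\mT_M$ consists of all such maps $[W]^T\to[-M,M]^W$ whose parameters lie in $[-B,B]$.
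\end{defi}

For $N\leq\Nm$, the number of parameters is at most a constant times
\[
\Np\coloneqq WN+HLN^2+L\Lm\Nm^2 .
\]

\section{Risk bound}\label{sec.risk}

The bound involves the two measures of uniformity of $\bphi_2$ introduced in \cite{KDS}.

\begin{defi}
For $\bv\in\R^{m_2}$, let
\[
\bmu(\bv)\coloneqq\frac{\sum_{w}e^{\bv^\top\bphi_2(w)}\bphi_2(w)}{\sum_{w}e^{\bv^\top\bphi_2(w)}},\qquad
\bar\bmu(\bv)\coloneqq\frac{\int_{\mathbb{S}^{m_2-1}}e^{\bv^\top\bu}\,\bu\,d\bu}{\int_{\mathbb{S}^{m_2-1}}e^{\bv^\top\bu}\,d\bu},
\]
and set
\[
\kappa_W\coloneqq\sup_{\|\bv\|=\delta_2}\|\bmu(\bv)-\bar\bmu(\bv)\|,\qquad
\varphi_W(\lambda)\coloneqq\min_{w\in[W]}\frac1W\big|\{w':\|\bphi_2(w')-\bphi_2(w)\|\leq\lambda\}\big|.
\]
We abbreviate $J_\lambda\coloneqq\varphi_W(\lambda)^{-1}\wedge\lambda^{-(m_2-1)}$.
\end{defi}

\begin{assumpt}\label{ass.smooth}
There are $\beta_1>0$ and $\beta_2\in(0,1]$ with $\|\bg_0\|_{\mC^{\beta_1}}<\infty$ and $\sup_{\bh\in\mathcal H}\|\bh\|_{\mC^{\beta_2}}<\infty$.
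\end{assumpt}

\begin{assumpt}\label{ass.size}
The architecture satisfies
\[
L\geq2,\quad \Nm\geq N\geq8\log T,\quad H\geq r,\quad \Lm\geq\log^3(\Nm\vee T),\quad B\geq9\log^2T,\quad M\geq\Delta .
\]
\end{assumpt}

Let $\wh\bbf$ be any minimizer over $\mT_M$ of the empirical cross-entropy
\[
-\frac1n\sum_{i=1}^n\log\softmax\big(\bbf(X^{(i)}_1,\ldots,X^{(i)}_T)\big)_{X^{(i)}_{T+1}} .
\]

\begin{thm}\label{thm.main}
Under Assumptions~\ref{ass.smooth} and~\ref{ass.size}, for all sufficiently large $T$ and all $n$ and $W$,
\[
\E\big[\mR(\wh\bbf)\big]\lesssim\frac{M\Np\big(L^2\Lm\log(HB\Nm)+\log n\big)}{n}
+\Nm^{-\frac{4\beta_1}{m_1r_1}}+\inf_{\lambda\in[1/T,1]}\Big(\lambda^{2\beta_2}+\frac{J_\lambda^{r_2}}{T}\Big)+\kappa_W^2 .
\]
The threshold for $T$ does not depend on $n$, $W$, the embeddings or the architecture.
\end{thm}

Theorem 1 of \cite{KDS} assumes in addition that $H\geq r_1+r_2$, that $\Nm\geq T^\alpha$ for some $\alpha>0$, that $\kappa_W\leq(1+m_2/\delta_2)^{-1}/2$, and that $n$ and $W$ are large. It states the bound
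\begin{equation}\label{eq.printed}
\tilde O\bigg(\frac{M(\Np+L^2\Lm+\log B)}{n}+\Nm^{-\frac{4\beta_1}{m_1r_1}}+\inf_{\lambda\in[1/T,\,1/\log(W\wedge T)]}\Big(\lambda^{2\beta_2}+\frac{M^2}{T\varphi_W(\lambda)^{r_2}}\Big)+\kappa_W^2\bigg).
\end{equation}
Since $J_\lambda\leq1/\varphi_W(\lambda)$ and $M\geq\Delta$, our last three terms are bounded by those in \eqref{eq.printed}, without logarithmic factors.

The sum in the first term of \eqref{eq.printed} appears to be a slip. That term is derived from the entropy bound in \cite[Theorem 3]{KDS}, whose order is the product $\Np L^2\Lm\log B$ up to logarithms, as noted there. We obtain the same product. Theorem~\ref{thm.main} thus gives everything that the proof in \cite{KDS} gives, and it implies \eqref{eq.printed} as printed whenever $L$, $\Lm$ and $\log B$ are polylogarithmic. Proposition~\ref{prop.example} shows that \eqref{eq.printed} fails without a restriction of this kind.

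The next result is the counterpart of \cite[Corollary 2]{KDS}. It needs no lower bound on $\varphi_W$.

\begin{cor}
In the setting of Theorem~\ref{thm.main}, let $L,N,H,\Lm,B,M$ be bounded by a power of $\log(nWT)$, and let $\Nm\asymp n^{m_1r_1/(4\beta_1+2m_1r_1)}$. Then
\[
\E\big[\mR(\wh\bbf)\big]=\tilde O\Big(\frac Wn+n^{-\frac{2\beta_1}{2\beta_1+m_1r_1}}+T^{-\frac{2\beta_2}{2\beta_2+(m_2-1)r_2}}+\kappa_W^2\Big).
\]
\end{cor}

\begin{proof}
Use $J_\lambda\leq\lambda^{-(m_2-1)}$ and $\lambda=T^{-1/(2\beta_2+(m_2-1)r_2)}$.
\end{proof}

\subsection{Proof of the risk bound}

Let $K$ be the smallest size of a subset of $\mT_M$ that approximates every element of $\mT_M$ to within $1/n$, uniformly over inputs and coordinates. The following two lemmas are proved in Appendix~\ref{app.stoch}.

\begin{lemma}\label{lem.oracle}
If $M\geq\Delta$, then for every $\bbf\in\mT_M$,
\[
\E\big[\mR(\wh\bbf)\big]\leq\E\|\bbf-\bbf_0\|_\infty^2+\frac{(8+16M)\log K+6}{n}.
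\]
\end{lemma}

\begin{lemma}\label{lem.entropy}
If $B\geq1$ and $\Nm\geq N$, then $\log K\lesssim\Np\big(L^2\Lm\log(HB\Nm)+\log n\big)$.
\end{lemma}

The main step is the bound for the approximation error.

\begin{thm}\label{thm.approx}
Under Assumptions~\ref{ass.smooth} and~\ref{ass.size}, for all sufficiently large $T$ and every $\lambda\in[1/T,1]$, there is $\bbf^*\in\mT_M$ with
\[
\sup_{\bh\in\mathcal H}\E\big[\|\bbf^*-\bbf_0\|_\infty^2\,\big|\,\bh\big]\lesssim\Nm^{-\frac{4\beta_1}{m_1r_1}}+\lambda^{2\beta_2}+\frac{J_\lambda^{r_2}}{T}+\kappa_W^2 .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Apply Lemma~\ref{lem.oracle} to $\bbf^*$, insert Lemma~\ref{lem.entropy}, and take the infimum over $\lambda$.
\end{proof}

\section{Proof of the bound for the approximation error}\label{sec.approx}

Throughout this section, $\lambda\in[1/T,1]$ is fixed, $T$ is large, and all expectations are conditional on $\bh$.

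\subsection{Estimation of the context function}

Define $\omega_t\coloneqq\exp(-\bg_t^\top\bphi_1(X_t))$, so that $\omega_t\asymp1$. Multiplying the probabilities \eqref{eq.model} by $\exp(-\bg_t^\top\bphi_1(w))$ leaves numbers proportional to $\exp(\bh_t^\top\bphi_2(w))$. By the definition of $\bmu$,
\begin{equation}\label{eq.key}
\E\big[\omega_t\big(\bphi_2(X_t)-\bmu(\bh_t)\big)\,\big|\,\mF_{t-1}\big]=\bm 0 .
\end{equation}

On the sphere where $\bh$ takes its values, $\bmu$ is nearly linear. Indeed, rotational symmetry gives $\bar\bmu(\bv)=\rho\bv$ for all $\|\bv\|=\delta_2$, with a number $\rho$ depending only on $m_2$ and $\delta_2$. This number is positive, because $\int(\bv^\top\bu)e^{\bv^\top\bu}d\bu=\int(\bv^\top\bu)\sinh(\bv^\top\bu)\,d\bu>0$. Hence
\begin{equation}\label{eq.linear}
\|\bmu(\bh_t)-\rho\bh_t\|\leq\kappa_W .
\end{equation}

Next we cluster the vocabulary. Let $\mC$ be a maximal subset of $\{\bphi_2(w):w\in[W]\}$ with pairwise distances larger than $2\lambda$. For each token, pick $\bc(w)\in\mC$ with $\|\bc(w)-\bphi_2(w)\|\leq2\lambda$. The closed balls of radius $\lambda$ around the points of $\mC$ are disjoint. Each contains the embeddings of at least $W\varphi_W(\lambda)$ tokens, and a spherical cap of area $\gtrsim\lambda^{m_2-1}$. Therefore $|\mC|\lesssim J_\lambda$.

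For $t>r$, the cluster history at time $t$ is
\[
\bC_t\coloneqq\stack\big(\bc(X_{t-r_2}),\ldots,\bc(X_{t-1})\big)\in\mC^{r_2}.
\]
Let $I\coloneqq\{r+1,\ldots,T-r\}$. For $\bz\in\mC^{r_2}$, put $I_{\bz}\coloneqq\{t\in I:\bC_t=\bz\}$ and $\nu_{\bz}\coloneqq|I_{\bz}|$. In view of \eqref{eq.key} and \eqref{eq.linear}, we estimate $\rho\bh_{T+1}$ by the $\omega_t$-weighted mean of $\bphi_2(X_t)$ over $t\in I_{\bC_{T+1}}$. The lemma applies to any approximate solution of the equation defining this mean, also when the index set is empty.

\begin{lemma}\label{lem.stat}
Let $\epsilon\geq0$, and let $\wh\bmu$ be a random vector with $\|\wh\bmu\|\leq1$ such that
\begin{equation}\label{eq.root}
\Big\|\sum_{t\in I_{\bz}}\omega_t\big(\bphi_2(X_t)-\wh\bmu\big)\Big\|\lesssim1+\epsilon\nu_{\bz}\qquad\text{for }\bz=\bC_{T+1}.
\end{equation}
Then $\E\|\wh\bmu-\rho\bh_{T+1}\|^2\lesssim\epsilon^2+\kappa_W^2+\lambda^{2\beta_2}+J_\lambda^{r_2}/T$.
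\end{lemma}

\begin{proof}
For each $\bz\in\mC^{r_2}$, set
\[
\bS_{\bz}\coloneqq\sum_{t\in I_{\bz}}\omega_t\big(\bphi_2(X_t)-\bmu(\bh_t)\big),\qquad
Q_{\bz}\coloneqq1\wedge\frac{1+\|\bS_{\bz}\|}{\nu_{\bz}},
\]
with $Q_{\bz}=1$ if $\nu_{\bz}=0$. Then
\[
\Big(\sum_{t\in I_{\bz}}\omega_t\Big)(\wh\bmu-\rho\bh_{T+1})
=\bS_{\bz}+\sum_{t\in I_{\bz}}\omega_t\big(\bmu(\bh_t)-\rho\bh_{T+1}\big)-\sum_{t\in I_{\bz}}\omega_t\big(\bphi_2(X_t)-\wh\bmu\big).
\]
Take $\bz=\bC_{T+1}$. For $t\in I_{\bz}$, the arguments of $\bh$ at times $t$ and $T+1$ differ by at most $4\lambda$ in each entry. With \eqref{eq.linear}, this gives $\|\bmu(\bh_t)-\rho\bh_{T+1}\|\lesssim\kappa_W+\lambda^{\beta_2}$. Since $\omega_t\asymp1$ and $\|\wh\bmu-\rho\bh_{T+1}\|\leq2$, the identity and \eqref{eq.root} yield
\[
\|\wh\bmu-\rho\bh_{T+1}\|\lesssim\epsilon+\kappa_W+\lambda^{\beta_2}+Q_{\bC_{T+1}} .
\]
It remains to bound the second moment of the last term.

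Fix a deterministic $\bz$, and let $\pi_{\bz}$ be the probability of the cluster history $\bz$ under independent uniform tokens. Applying \eqref{eq.flat} $r_2$ times shows that
\begin{equation}\label{eq.cell}
\P(\bC_t=\bz\mid\mF_{t-r-1})\asymp\pi_{\bz},\qquad r<t\leq T+1 .
\end{equation}
Along with $\bS_{\bz}$, consider
\[
S'_{\bz}\coloneqq\sum_{t\in I\cap r\mathbb Z}\big(\I(\bC_t=\bz)-\P(\bC_t=\bz\mid\mF_{t-r-1})\big).
\]
Because $\bC_t$ is $\mF_{t-1}$-measurable, $S'_{\bz}$ is a sum of martingale differences, and by \eqref{eq.key} so is $\bS_{\bz}$. Orthogonality and \eqref{eq.cell} give
\[
\E\|\bS_{\bz}\|^2+\E|S'_{\bz}|^2\lesssim\E[\nu_{\bz}]\lesssim T\pi_{\bz}.
\]
The conditional probabilities in $S'_{\bz}$ add up to at most $\nu_{\bz}+|S'_{\bz}|$, so $T\pi_{\bz}\lesssim\nu_{\bz}+|S'_{\bz}|$ by \eqref{eq.cell}. Multiplying by $Q_{\bz}$, we obtain
\[
T\pi_{\bz}Q_{\bz}\lesssim1+\|\bS_{\bz}\|+|S'_{\bz}|,\qquad\text{and thus}\qquad(T\pi_{\bz})^2\,\E[Q_{\bz}^2]\lesssim1+T\pi_{\bz}.
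\]
This proves $\pi_{\bz}\E[Q_{\bz}^2]\lesssim1/T$ if $T\pi_{\bz}\geq1$. Otherwise the same bound follows from $Q_{\bz}\leq1$. Finally, $Q_{\bz}$ is $\mF_{T-r}$-measurable, so \eqref{eq.cell} with $t=T+1$ gives
\[
\E\big[Q_{\bC_{T+1}}^2\big]=\sum_{\bz}\E\big[Q_{\bz}^2\,\P(\bC_{T+1}=\bz\mid\mF_{T-r})\big]\lesssim\sum_{\bz}\pi_{\bz}\E[Q_{\bz}^2]\lesssim\frac{J_\lambda^{r_2}}{T}.\qedhere
\]
\end{proof}

\subsection{Construction of the transformer}

We use the following known result.

\begin{lemma}[Theorem 1 of \cite{KK}]\label{lem.KK}
Let $\beta>0$ and $b\geq1$, and let $f:[-b,b]^d\to\R$ have finite $\mC^\beta$-norm. There are $c_1,\ldots,c_4$, depending only on $\beta$, $b$, $d$ and this norm, such that for every sufficiently large integer $k$, some ReLU network with $\lceil c_1\log_2k\rceil$ hidden layers of width $\lceil c_2k^d\rceil$ and parameters in $[-c_3,c_3]$ is uniformly within $c_4k^{-2\beta}$ of $f$.
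\end{lemma}

In particular, any fixed fraction of the width $\Nm$ suffices for the error $O(\Nm^{-2\beta/d})$ at depth $O(\log\Nm)$. We also use that a hidden layer can pass on a number $x=x_+-(-x)_+$ with two neurons, and can multiply it by any factor in $[0,2]$ while doing so. This allows us to pad networks, to run them in parallel and to compose them, with parameters bounded by a constant.

\begin{proof}[Proof of Theorem~\ref{thm.approx}]
Put
\[
\epsilon\coloneqq\Nm^{-\frac{2\beta_1}{m_1r_1}}+\frac1T,\qquad\eta\coloneqq2T^{1-\log T}.
\]
For large $T$, both $T^3\eta$ and $\eta^{\beta_1\wedge1}$ are at most $1/T$, and $N$, $\Nm$ and $B$ exceed any given constant. Heads and weights that are not mentioned are set to zero.

\medskip\noindent\emph{Step 1: the first attention layer copies the last $r$ tokens.}
Let $\bpsi(w)\coloneqq\stack(\bphi_1(w),\bphi_2(w),\bc(w))$. Among the first $N/2$ coordinates, reserve registers $0,1,\ldots,r$, each of length $m_1+2m_2$. The encoder writes $\bpsi(X_t)$ into register $0$.

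We have $\bq_s^\top\bq_{s'}=\sum_{a=1}^A\cos\big((s-s')/T^{a/A}\big)$, which equals $A$ for $s=s'$. For distinct $s,s'\in[T]$, take the least $a\in[A]$ with $|s-s'|\leq T^{a/A}$. Since $A\geq2\log T$, the $a$-th angle has absolute value in $[T^{-1/A},1]\subset[e^{-1/2},1]$, and its cosine is below $8/9$. Hence $\bq_s^\top\bq_{s'}\leq A-1/9$.

By the addition theorems, $\bq_{t-j}$ is the image of $\bq_t$ under a rotation that does not depend on $t$. For $j\in[r]$, head $j$ can therefore use the scores $B\bq_s^\top\bq_{t-j}$ and values that move register $0$ to register $j$. If $t>j$, the positions $s\neq t-j$ receive total weight at most $Te^{-B/9}\leq\eta/2$. After this layer, register $j$ of column $t$ holds a convex combination of $\bpsi(X_1),\ldots,\bpsi(X_T)$, and for $t>j$ it is within $\eta$ of $\bpsi(X_{t-j})$ in each entry.

\medskip\noindent\emph{Step 2: the first MLP computes $\log\omega_t$.}
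Lemma~\ref{lem.KK}, applied to each component, gives a network $\wt\bg$ that is uniformly within $O(\epsilon)$ of $\bg_0$. Applied with $d=2m_1$ and $\beta=2\beta_1/r_1$, it gives a network $\wt m$ that is within $O(\epsilon)$ of the polynomial $(\bu,\bv)\mapsto\bu^\top\bv$ on $[-\delta_1-1,\delta_1+1]^{2m_1}$.

In column $t$, let $\by_t$ and $\by'_t$ stack the $\bphi_1$-parts of the registers $r_1,\ldots,1$ and $r_1-1,\ldots,0$, respectively. Let $\bk_t$ and $\bk'_t$ stack the $\bc$-parts of the registers $r_2,\ldots,1$ and $r_2-1,\ldots,0$. The MLP outputs
\[
\stack\big(\wt\bg(\by'_t),\ \gamma_t,\ \bk_t,\ T^3\bk'_t,\ \bphi_2(X_t),\ 1,\ \bm 0\big),\qquad\gamma_t\coloneqq\wt m\big(\wt\bg(\by_t),\bphi_1(X_t)\big).
\]
This takes a constant number of networks from Lemma~\ref{lem.KK} and a constant number of further neurons per layer. The factor $T^3$ takes $\lceil3\log_2T\rceil$ layers, so the depth is $O(\log(\Nm\vee T))\leq\Lm$. We have $|\gamma_t|\lesssim1$ for every $t$. For $t>r$, Step 1 and the H\"older continuity of $\bg_0$ give
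\begin{equation}\label{eq.mlp}
\|\wt\bg(\by'_t)-\bg_{t+1}\|+|\gamma_t+\log\omega_t|\lesssim\epsilon,\qquad\|\bk_t-\bC_t\|+\|\bk'_t-\bC_{t+1}\|\lesssim\eta .
\end{equation}

\medskip\noindent\emph{Step 3: the second attention layer computes the weighted mean.}
Use one head with the scores $\bk_s^\top(T^3\bk'_t)-\gamma_s\cdot1$, which are bilinear in the columns $s$ and $t$ with coefficients in $\{0,\pm1\}$. Its values are the vectors $\bphi_2(X_s)$, written into unused coordinates. A common shift of the scores has no effect, so column $T$ receives
\[
\wh\bmu=\frac{\sum_{s=1}^Tu_s\bphi_2(X_s)}{\sum_{s=1}^Tu_s},\qquad u_s\coloneqq\exp\big(T^3(\bk_s^\top\bk'_T-r_2)-\gamma_s\big).
\]
Both $\bk_s$ and $\bk'_T$ consist of $r_2$ vectors in the unit ball. Hence $u_s\lesssim1$ for every $s$, including the at most $2r$ positions outside $I$. For $s\in I$, \eqref{eq.mlp} and $\|\bC_s\|^2=\|\bC_{T+1}\|^2=r_2$ give
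\[
T^3(\bk_s^\top\bk'_T-r_2)=-\tfrac12T^3\|\bC_s-\bC_{T+1}\|^2+O(1/T).
\]
If $\bC_s=\bC_{T+1}$, it follows that $|u_s-\omega_s|\lesssim\epsilon$. Otherwise $\|\bC_s-\bC_{T+1}\|>2\lambda\geq2/T$, and $u_s\lesssim e^{-2T}$. Since $\|\wh\bmu\|\leq1$ and $\sum_{s=1}^Tu_s(\bphi_2(X_s)-\wh\bmu)=\bm 0$, we conclude that for $\bz=\bC_{T+1}$,
\[
\Big\|\sum_{s\in I_{\bz}}\omega_s\big(\bphi_2(X_s)-\wh\bmu\big)\Big\|\lesssim r+Te^{-2T}+\epsilon\nu_{\bz}.
\]
This is condition \eqref{eq.root}.

\medskip\noindent\emph{Step 4: decoding.}
All remaining layers only pass on $\wt\bg(\by'_T)$ and $\wh\bmu$. The decoder outputs the logits $\wt\bg(\by'_T)^\top\bphi_1(w)+\wh\bmu^\top\bphi_2(w)/\rho$, $w\in[W]$. This defines $\bbf^*\in\mT_M$, and no parameter depends on $\bh$. Clipping cannot increase the error, as $\|\bbf_0\|_\infty\leq\Delta\leq M$. By \eqref{eq.mlp},
\[
\|\bbf^*-\bbf_0\|_\infty\lesssim\epsilon+\|\wh\bmu-\rho\bh_{T+1}\|.
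\]
Lemma~\ref{lem.stat} and $J_\lambda\geq1$ complete the proof.
\end{proof}

\section{Related work}\label{sec.related}

The closest work is \cite{KDS}, and we know of no other proof of its main theorem. From it we take the split into a stochastic and an approximation error, the weights $\omega_t$, the comparison of $\bmu$ with $\bar\bmu$, and the copying heads of Step 1. What differs is the estimator, its analysis in Lemma~\ref{lem.stat}, and its implementation in Steps 2 to 4.

Copying the recent past in one layer and matching it in the next is the induction head mechanism \cite{Olsson}. Transformers that represent in-context $r$-gram estimators in this way are constructed in \cite{Edelman,Nichani,Rajaraman,Ekbote}, and interpolation between $r$-gram orders is studied in \cite{DAngelo}. These works match the tokens themselves, whereas we match clusters and reweight the matches. Quantized token windows also appear in \cite{Akman}, where the predictive distribution is stored in the weights rather than estimated from the input.

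The statistical ingredients are classical. Grouping words into classes goes back at least to \cite{Brown}. Averaging over a cell is the partitioning estimator, whose variance is bounded by the number of cells over the sample size \cite[Chapter 4]{GKKW}. Nonparametric regression with martingale noise is treated in \cite{DG}. Dividing by the sum of the weights to remove an unknown constant is self-normalized importance sampling \cite{Hesterberg}, which was connected to random-feature attention in \cite{Zheng}.

We claim no novelty for Appendix~\ref{app.stoch}. Lemma~\ref{lem.oracle} is the usual exponential moment argument under a Bernstein condition, and it replaces the oracle inequality of \cite{BSH} used in \cite{KDS}. Lemma~\ref{lem.entropy} is the usual layerwise Lipschitz argument, as in \cite{TS,KDS}.

\appendix

\section{Proofs for the stochastic error}\label{app.stoch}

The derivative of $\log\softmax(\bx)_w$ in the direction $\bv$ is $v_w-\softmax(\bx)^\top\bv$, which is at most $2\|\bv\|_\infty$ in absolute value. Consequently,
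\begin{equation}\label{eq.softmax}
\|\log\softmax(\bx)-\log\softmax(\bx')\|_\infty\vee\|\softmax(\bx)-\softmax(\bx')\|_1\leq2\|\bx-\bx'\|_\infty .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem.oracle}]
Let $\bbf\in\mT_M$. Then $\E[e^{-\ell_{\bbf}}]=1$, and $|\ell_{\bbf}|\leq4M$ by \eqref{eq.softmax}. We use the inequality $u^2\leq(2+u_+)(e^{-u}-1+u)$. It follows from Taylor's formula for $u\leq0$, and it is equivalent to $\tanh(u/2)\leq u/2$ for $u\geq0$. It gives $\E[\ell_{\bbf}^2]\leq(2+4M)\mR(\bbf)$. With $\tau\coloneqq1/(4+8M)$ and $e^x\leq1+x+x^2$ for $|x|\leq1$,
\[
\E[e^{-\tau\ell_{\bbf}}]\leq1-\tau\mR(\bbf)+\tau^2(2+4M)\mR(\bbf)\leq e^{-\tau\mR(\bbf)/2}.
\]
Let $\mR_n(\bbf)$ be the average of $\ell_{\bbf}$ over the training documents, each with its own context function. It differs from the empirical cross-entropy by a term that is free of $\bbf$, so $\wh\bbf$ minimizes it. By independence, $Z(\bbf)\coloneqq\mR(\bbf)/2-\mR_n(\bbf)$ satisfies $\E[e^{\tau nZ(\bbf)}]\leq1$. For the approximating set $\bbf_1,\ldots,\bbf_K$, Jensen's inequality gives $\E[\max_jZ(\bbf_j)]\leq(\log K)/(\tau n)$, and \eqref{eq.softmax} gives $Z(\wh\bbf)\leq\max_jZ(\bbf_j)+3/n$. Since $\E[\mR_n(\wh\bbf)]\leq\E[\mR_n(\bbf)]=\mR(\bbf)$,
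\[
\E\big[\mR(\wh\bbf)\big]\leq2\mR(\bbf)+\frac{(8+16M)\log K+6}{n}.
\]
Finally, let $\xi$ be the $X_{T+1}$-th entry of $\bbf-\bbf_0$. Then $\E[\ell_{\bbf}\mid\mF_T]=\log\E[e^\xi\mid\mF_T]-\E[\xi\mid\mF_T]$, which is at most $\|\bbf-\bbf_0\|_\infty^2/2$ by Hoeffding's lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.entropy}]
A transformer is a composition of $G\coloneqq L(\Lm+2)+2$ layers: the encoder, $L$ attention layers, and affine maps, possibly followed by the ReLU or by clipping. Put $\Lambda\coloneqq4HB\Nm$ and $R\coloneqq\Lambda^G$. The input columns have entries of size at most $\Lambda$, and each later layer multiplies any bound $\geq1$ on the entries by at most $\Lambda$. Thus all intermediate entries lie in $[-R,R]$.

Compare two transformers whose parameters differ by at most $\zeta$, on the same input. All distances are taken in $\|\cdot\|_\infty$. After the encoder the distance is at most $R\zeta$. Suppose that the inputs of a later layer are at distance at most $d$, where $d\geq R\zeta$. For an affine layer, the outputs are at distance at most $B\Nm d+\Nm R\zeta+\zeta\leq\Lambda d$. In an attention head, the scores differ by at most $N^2(2BRd+R^2\zeta)\leq3N^2BRd$. The values are bounded by $NBR$ and differ by at most $2NBd$. By \eqref{eq.softmax}, the outputs of an attention layer are therefore at distance at most
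\[
d+H\big(6N^3B^2R^2d+2NBd\big)\leq\Lambda^3R^2d .
\]
The final outputs thus differ by at most $R\zeta\cdot\Lambda^G(\Lambda^2R^2)^L\leq R^{3L+2}\zeta$. A grid of mesh $\zeta=R^{-3L-2}/n$ for each of the $O(\Np)$ parameters gives $\log K\lesssim\Np\log(2+2BnR^{3L+2})$. The claim follows from $\log R\lesssim L\Lm\log(HB\Nm)$.
\end{proof}

\section{Discussion of the stochastic term}\label{app.example}

Deep networks can memorize more documents than they have parameters, and this contradicts \eqref{eq.printed}. We adapt the memorization scheme of \cite{VYS}, storing bits in base-four fractions as in \cite{SS} to keep the weights small. All sizes in the example are polynomial in one parameter, so the conclusion does not depend on which logarithms $\tilde O$ hides.

\begin{prop}\label{prop.example}
There are N2F models and architectures, indexed by $k\to\infty$ and satisfying all hypotheses of \cite[Theorem 1]{KDS}, for which \eqref{eq.printed} is $O(k^{-1/2})$ while some empirical risk minimizer has $\E[\mR(\wh\bbf)]\geq1$ for all large $k$.
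\end{prop}

\begin{proof}
Let $m_2=2$, and let $m_1,r_1,r_2,\delta_1,\delta_2,\beta_1,\beta_2$ all equal $1$. Take $\bg_0=0$, $\bphi_1=0$, $\bh\equiv(1,0)^\top$, and equally spaced points $\bphi_2(w)$ on the circle. Then the tokens are i.i.d.\ with probabilities at most $e^2/W$. Moreover, $\kappa_W\lesssim1/W$, and $\varphi_W(\lambda)\gtrsim\lambda$ for $\lambda\leq1$. Choose
\[
T=k,\quad W=k^2,\quad n=k^{12},\quad L=H=2,\quad N=\Nm=4W,\quad\Lm=k^7,\quad B=k^{30},\quad M=\log W .
\]
The hypotheses hold for large $k$. As $\Np\asymp k^{11}$, the choice $\lambda=k^{-1/3}$ shows that \eqref{eq.printed} is $\tilde O(k^{-2/3})$.

With probability at least $1-n^2\,T!\,(e^2/W)^T\to1$, no training input is a rearrangement of another. We work on this event. There are then integers $a_w\in[n^2]$ such that the code $u\coloneqq\sum_{t\leq T}a_{X_t}$ takes distinct values $u_1,\ldots,u_n$ on the training inputs. Indeed, for independent uniform $a_w$, each pair of inputs collides with probability at most $n^{-2}$. The encoder and one head with $U=0$ compute $u$ exactly.

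Put $y_i\coloneqq X^{(i)}_{T+1}-1$ and $z_i\coloneqq Wu_i+y_i$. Sort the documents by their codes and split them into $k^6$ consecutive groups of size $k^6$. For group $j$, concatenate the binary expansions of its $z_i$, all of one length $O(\log k)$, into a string $b_1b_2\ldots$, and set $\theta_j\coloneqq\sum_lb_l4^{-l}$. The first MLP proceeds in three stages.
\begin{enumerate}
\item It maps the integer $u$ to one of the numbers $\theta_j$, such that every code in group $j$ is mapped to $\theta_j$. This step function is a constant plus $k^6-1$ ramps, which are added one per layer.
\item It reads the bits of $\theta=\theta_j$ in order, by repeating $b\leftarrow(8\theta-1)_+-(8\theta-2)_+$ and $\theta\leftarrow4\theta-b$. It assembles each $z_i$ of the group by repeating $z\leftarrow2z+b$.
\item Whenever some $z_i$ is complete, it adds $\chi(z_i-Wu)$ to a counter $y$, where
\[
\chi(x)\coloneqq x_+-W(x-W+1)_++(W-1)(x-W)_+ .
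\]
For integer $u$, this summand equals $y_i\,\I(u=u_i)$.
\end{enumerate}
These stages need constant width, depth $O(k^6\log k)$ and parameters of size $O(k^{25})$. The result $y$ lies in $\{0,\ldots,W-1\}$ for every input, and it equals $y_i$ on the $i$-th training input. One more hidden layer of width $W+2$ produces the logits $2M\,\I(w=y+1)-M$, since $\I(x=0)=(x+1)_+-2x_++(x-1)_+$ for integer $x$. The second block and the decoder pass them on.

On every training document, this transformer attains the smallest loss possible for logits in $[-M,M]$. It is therefore an empirical risk minimizer. On every input, it assigns probability $W^2/(W^2+W-1)$ to a token whose true probability is at most $e^2/W$. By Pinsker's inequality, its excess risk is at least $2-o(1)$. Outside the event above we choose any minimizer, whose excess risk is nonnegative.
\end{proof}

\end{document}
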